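\documentclass{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\Delta}
\newcommand{\ex}{\mathrm{Ex}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cr}{C^{\bullet}}

\title{Maximum degree in addable minor-closed classes of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\D_n$ be the maximum degree of a random graph with $n$ vertices from a minor-closed class whose excluded minors are 2-connected. We determine $\D_n$ asymptotically whenever one of the excluded minors is planar: it is either $(c+o(1))\log n$, or $(d+o(1))\log n/\log^{(j+2)}n$ for integers $j,d$ that can be read off from the class. This proves two conjectures of Gim\'enez, Mitsche and Noy. The main step is to show that all these classes are subcritical, which is the remaining half of a conjecture of Noy. Without a planar excluded minor, we show that $\D_n$ can be linear in $n$. This disproves the conjectured bound $\D_n=O(\log n)$.
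\end{abstract}

\section{Introduction}

Let $\G=\ex(H_1,\dots,H_k)$ be the class of labelled graphs having none of $H_1,\dots,H_k$ as a minor. We always assume that $k\ge1$ and that the $H_i$ are 2-connected; these are the proper \emph{addable} minor-closed classes. A \emph{block} is a 2-connected graph or a single edge, and a graph belongs to $\G$ exactly when all its blocks do. We write $\D_n$ for the maximum degree of a uniformly random graph of $\G$ on $[n]=\{1,\dots,n\}$, and w.h.p.\ means with probability tending to~1. Logarithms are natural, and $\log^{(i)}$ is the $i$-th iterate, with $\log^{(0)}t=t$.

For trees, $\D_n$ is asymptotic to $\log n/\log\log n$ \cite{moon,CGS}. McDiarmid and Reed \cite{MR} found the order $\log n$ for planar graphs. Convergence of $\D_n/\log n$ was later established for outerplanar and series-parallel graphs \cite{DGN} and for planar graphs \cite{DGNPS}, using explicit generating functions. In an arbitrary addable class, McDiarmid and Scott \cite{MS} showed that w.h.p.\ no vertex lies in more than $(1+o(1))\log n/\log\log n$ blocks.

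Our starting point is the work of Gim\'enez, Mitsche and Noy \cite{GMN}. They obtained the asymptotic value of $\D_n$ in $\ex(C_4)$ and $\ex(C_5)$, and its order in $\ex(C_6)$ and $\ex(C_7)$. They also proved a lower bound of order $\log n/\log^{(\ell+1)}n$ in $\ex(C_{2\ell+1})$, and one of order $\log n$ in every class containing all fans. Here a \emph{fan} is the cone over a path, and the \emph{cone} $T^+$ is obtained from $T$ by adding a vertex adjacent to all others. They made three conjectures: that their bound for $\ex(C_{2\ell+1})$ has the right order, that $\ex(C_{2\ell})$ has the same order as $\ex(C_{2\ell-1})$, and that $\D_n=O(\log n)$ in every addable class. They asked whether $\D_n=o(\log n)$ when a fan is excluded, and for a logarithmic bound when the tree-width is bounded.

In this paper we settle these five questions. The approach is as follows. Let $B(x)$ be the exponential generating function of the blocks in $\G$, and let $R$ be its radius of convergence, which is positive by \cite{NSTW}. The class is \emph{subcritical} if $yB''(y)=1$ for some $y\in(0,R)$. In that case the degrees behave roughly like $n$ independent copies of a random variable $D$, the bound $\D_n=O(\log n)$ holds \cite{DN}, and finer results reduce to estimating the tail of $D$. Noy \cite{noy} conjectured that $\G$ is subcritical if and only if some $H_i$ is planar. Georgakopoulos and Wagner \cite{GW} refuted the `only if' part and left the `if' part open. We prove the `if' part, and then estimate the tail of $D$ without enumerating the blocks.

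One definition is needed to state the results. A tree is \emph{$(0,d,m)$-rich} if it has at least $d$ vertices. For $j\ge1$ it is \emph{$(j,d,m)$-rich} if it contains $m$ disjoint $(j-1,d,m)$-rich subtrees. A pair $(j,d)$, with $j\ge0$ and $d\ge1$, is \emph{attained} in $\G$ if for every $m$ there is a $(j,d,m)$-rich tree $T$ with $T^+\in\G$. When $\G$ excludes a fan there is a lexicographically largest attained pair, which we call the \emph{type} of $\G$. Our results are the following; all limits are in probability.

\begin{itemize}
\item If some $H_i$ is planar, then $\G$ is subcritical (Theorem~\ref{th:sub}).

\item If some $H_i$ is a minor of a fan and $\G$ has type $(j,d)$, then
$$
\frac{\D_n}{\log n/\log^{(j+2)}n}\to d .
$$
Every pair $(j,d)$ is the type of some class (Theorem~\ref{th:main} and Lemma~\ref{lem:type}).

\item In particular, in $\ex(C_\ell)$ we have, for every $\ell\ge5$,
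$$
\frac{\D_n}{\log n/\log^{(\lceil \ell/2\rceil)}n}\to 1 .
$$

\item If some $H_i$ is planar and none is a minor of a fan, then there is a constant $c>0$ such that
$$
\frac{\D_n}{\log n}\to c
$$
(Theorem~\ref{th:main}). This covers the graphs of tree-width at most $t$, for every $t\ge2$.

\item Call a graph \emph{apex} if it becomes planar after deleting some vertex. In the addable class of graphs whose blocks are apex, there is a constant $\epsilon>0$ such that w.h.p.
$$
\D_n\ge \epsilon n
$$
(Theorem~\ref{th:linear}).
\end{itemize}

\noindent
Thus the first two conjectures of \cite{GMN} hold, and the third one is false. Section~\ref{sec:root} contains the reduction to the variable $D$. Section~\ref{sec:blocks} studies the blocks and proves subcriticality. Lower bounds, including the linear example, are in Section~\ref{sec:lower}, and upper bounds are in Section~\ref{sec:upper}. The last section describes what remains open.

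\section{Reduction to the degree of the root}\label{sec:root}

All generating functions are exponential, and constants may depend on $\G$. By \cite{colin}, the number of vertices outside the largest component of a random graph from $\G$ is bounded in probability. Given its vertex set, that component is a uniform connected graph of $\G$. It is therefore enough to prove our results for random \emph{connected} graphs, and from now on $\D_n$ refers to them.

The following model is standard; see \cite{janson,PSW}. A \emph{bouquet} is a set of blocks of $\G$ glued at a common unlabelled root, and its size is the number of non-root vertices. Bouquets have generating function $\phi(u)=\exp(B'(u))$. In a rooted connected graph, the bouquet of a vertex $v$ consists of the blocks in which $v$ is the vertex closest to the root. Hence the generating function of rooted connected graphs satisfies $\Cr(x)=x\phi(\Cr(x))$.

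Fix $y>0$ with $\phi(y)<\infty$. Let $Y$ be the random bouquet that equals each bouquet on $[m]$ with probability $y^m/(m!\,\phi(y))$. Let $\xi$ be its size and $D$ the degree of its root. Then
\begin{equation}\label{eq:pgf}
\EE\,\xi=yB''(y),\qquad \EE\, w^D=e^{\beta(w)-\beta(1)},\qquad \beta(w)=\sum \frac{y^m}{m!}\,w^{h},
\end{equation}
where the sum is over rooted blocks, $m$ is the size and $h$ is the degree of the root. Let $Y_1,Y_2,\dots$ be independent copies of $Y$, with sizes $\xi_1,\xi_2,\dots$, and put $S_n=\xi_1+\dots+\xi_n$.

\begin{lem}\label{lem:lagrange}
We have $[x^n]\Cr(x)=y^{1-n}\phi(y)^n\,\PP(S_n=n-1)/n$. If $\A$ is a family of bouquets closed under isomorphism, then in a random rooted connected graph with $n\ge2$ vertices
\begin{align*}
\PP(\hbox{all bouquets are in }\A)&=\frac{\PP(Y_1,\dots,Y_n\in\A,\ S_n=n-1)}{\PP(S_n=n-1)},\\
\PP(\hbox{the bouquet of the root is in }\A)&=\frac{n}{n-1}\cdot\frac{\EE[\xi_1;\ Y_1\in\A,\ S_n=n-1]}{\PP(S_n=n-1)}.
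\end{align*}
\end{lem}

\begin{proof}
Let $\phi_\A$ count $\A$. The graphs in the two events are counted by the solution of $F=x\phi_\A(F)$ and by $x\phi_\A(\Cr)$. By Lagrange inversion, the coefficients of $x^n$ in these series are $\frac1n[u^{n-1}]\phi_\A(u)^n$ and $\frac1{n-1}[u^{n-1}]u\phi_\A'(u)\phi(u)^{n-1}$. Taking for $\A$ all bouquets gives the first formula, and dividing gives the other two.
\end{proof}

When $\G$ is subcritical we always take $y<R$ with $yB''(y)=1$. Since $h\le m$ in (\ref{eq:pgf}), the radius of convergence $w_0$ of $\beta$ then satisfies $w_0\ge R/y>1$.

\begin{lem}\label{lem:transfer}
Let $\G$ be subcritical and $t=t(n)$. If $n\log n\cdot\PP(D\ge t)\to0$, then $\D_n<t$ w.h.p. If $n\,\PP(D\ge t)/\log n\to\infty$, then $\D_n\ge t$ w.h.p.
\end{lem}

\begin{proof}
The variable $\xi$ has mean 1 and an exponential moment, and it takes the values 0 and 1 with positive probability. By the local limit theorem, $\max_i\PP(S_n=i)=O(n^{-1/2})$ and $\PP(S_n=n-1)=\Theta(n^{-1/2})$. By Lemma~\ref{lem:lagrange}, the root has degree at least $t$ with probability
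$$
O\big(\EE[\xi;\,D\ge t]\big)=O\big(\log n\cdot\PP(D\ge t)+n^{-2}\big).
$$
The root is a uniform vertex, so the first claim follows from a union bound. The same lemma gives $\PP(\D_n<t)=O(\sqrt n\,)\,(1-\PP(D\ge t))^n$, which proves the second.
\end{proof}

For instance, in the class of forests $y=1$ and $D$ is Poisson with mean 1, and we recover the result for trees.

\section{Structure of the blocks when a planar graph is excluded}\label{sec:blocks}

In this section some $H_i$ is planar. By \cite{RS5}, there is an integer $s$ such that every graph in $\G$ has tree-width less than $s$. Given a block $G\in\G$, choose a chordal supergraph $G^*$ on the same vertices with clique number at most $s$, and edge-minimal with these properties. Connectivity and neighbourhoods refer to $G$, and $N(K)$ is the set of vertices outside $K$ with a neighbour in $K$.

A \emph{branch} is a nonempty connected set $K$ such that $N(K)$ is a clique of $G^*$ and some vertex outside $K\cup N(K)$ is adjacent in $G^*$ to all of $N(K)$. The next lemma is well known in the theory of minimal triangulations (see \cite{BT}); we include a proof.

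\begin{lem}\label{lem:branch}
\begin{enumerate}
\item If $K$ is a branch, then $G-N(K)$ has a component $K^o\ne K$ with $N(K^o)=N(K)$.
\item Let $K$ be a branch or $V(G)$, and let $\Omega$ be a maximal clique of $G^*[K\cup N(K)]$ containing $N(K)$. Then $\Omega$ meets $K$, and every component $K'$ of $G[K\setminus\Omega]$ is a branch with $N(K')\subset\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X$ be a connected set such that $N(X)$ is a clique of $G^*$. We make two observations.

First, $G^*$ has no edge from $X$ to a vertex outside $X\cup N(X)$. Indeed, deleting all such edges leaves two chordal graphs glued along a clique. This is a chordal supergraph of $G$, so it equals $G^*$ by minimality.

Second, some vertex of $X$ is adjacent in $G^*$ to all of $N(X)$. To see this, take a tree decomposition of $G^*$ whose bags are cliques. The subtrees corresponding to the vertices of $N(X)$ and to the set $X$ intersect pairwise, so they have a common node.

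For the first claim, let $K^o$ be the component containing the outside vertex in the definition of a branch, and apply the first observation to $K^o$. For the second claim, the second observation applied to $K$ shows that $\Omega$ meets $K$. Clearly $N(K')\subseteq\Omega$. Equality would contradict the maximality of $\Omega$, by the second observation applied to $K'$. Any vertex of $\Omega\setminus N(K')$ now shows that $K'$ is a branch.
\end{proof}

Starting from $V(G)$, we choose such a clique $\Omega$ at each step and call the sets $K'$ the \emph{children} of $K$. We also choose an ordering of each $N(K)$. This decomposes $G$ into a tree of branches.

To count these objects, define a \emph{piece} to be a graph with labelled \emph{inner} vertices and an ordered list of unlabelled \emph{boundary} vertices, in which every edge has an inner end. Its size is the number of inner vertices. A branch $K$ gives a piece with inner vertices $K$ and boundary $N(K)$. If $K'$ is a proper descendant of a branch $K$, the \emph{segment} $(K,K')$ is this piece with $K'$ deleted and with $N(K')$ recorded as a second list. We recover $K$ by gluing $K'$ to the second list. When counting branches or segments, we count once each labelled object that arises from some block of $\G$ and some choices as above.

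\begin{lem}\label{lem:finite}
If $z>0$ and $B''(z)<\infty$, then the generating functions of all branches and of all segments converge at $z$.
\end{lem}

\begin{proof}
Let $G$ be 2-connected, and let $X,X'$ be distinct components of $G-S$ with $N(X)=N(X')=S$. Contract $X$ to a vertex and delete any of the components other than $X$ and $X'$. The result is 2-connected. Indeed, the new vertex is not a cut vertex because $X'\cup S$ is connected. No other vertex is a cut vertex, because $|S|\ge2$ and any path through $X$ or through a deleted component can be rerouted through the new vertex.

Consider a segment $(K,K')$ of size $m$ with $|N(K)|=l$. By Lemma~\ref{lem:branch} we can apply this operation twice. First contract $K'$ to a vertex $p'$, deleting nothing. Then contract $K^o$ to a vertex $p$, deleting the components of $G-N(K)$ other than $K$ and $K^o$. We obtain a block of $\G$ with $m+l+2$ vertices, in which $N(p)=N(K)$ and $N(p')=N(K')$. Give the labels $m+1,\dots,m+l$ to $N(K)$ in order, and the last two labels to $p$ and $p'$. The labelled block determines the segment, up to the order of the second list.

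Let $b_n$ be the number of blocks of $\G$ on $[n]$. By symmetry, the vertex $m+l+1$ has neighbourhood $\{m+1,\dots,m+l\}$ in at most $b_{m+l+2}/\binom{m+l}{l}$ blocks. Hence the generating function of segments is at most
$$
\sum_{l\le s}\sum_m s!\,l!\,\frac{b_{m+l+2}}{(m+l)!}\,z^m\le s!\sum_{l\le s}l!\,z^{-l}B''(z).
$$
For branches only the second contraction is needed, and we get a similar bound in terms of $B'(z)$.
\end{proof}

A branch is determined by the graph on $\Omega$ together with the unordered set of its children, each attached to one of at most $q=(s+1)^s$ lists of vertices of $\Omega$. Hence there is a polynomial $\pi$, depending only on $s$, such that the branches whose children lie in a family with generating function $f$ have generating function at most
\begin{equation}\label{eq:step}
\pi(z)\,e^{qf(z)},
\end{equation}
coefficient by coefficient. For a suitable $\pi$, the same bound holds for whole blocks, rooted or not, and for the segments $(K,K')$ in which $K'$ is a child of $K$ and the other children lie in the family. If a branch has in addition at least two children from a family with generating function $g$, the bound is multiplied by $e^{qg}-1-qg$.

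\begin{thm}\label{th:sub}
If some $H_i$ is planar, then either $R=\infty$ or $B''(R)=\infty$. In particular, $\G$ is subcritical.
\end{thm}

\begin{proof}
The second claim follows from the first, since $B''\ge1$. Suppose that $R$ and $B''(R)$ are both finite. We show that $B$ converges at some $z>R$.

Fix a large integer $L$. Call a branch \emph{small} if its size is less than $L$, and \emph{large} otherwise. By Lemma~\ref{lem:finite}, the generating functions of branches and of segments are at most some constant $M$ at $R$. The objects of size at least $L$ contribute at most $\delta$ to each of them, where $\delta=\delta(L)>0$ tends to 0 as $L\to\infty$. Let the polynomial $P$ count small branches, and let $Q_n$ count large branches of size at most $n$.

Take a large branch $K_0$, in some decomposition where it occurs. As long as $i<L$ and $K_i$ has exactly one large child, let $K_{i+1}$ be that child. The process stops at some $K_r$, in one of three ways.
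\begin{enumerate}
\item $r=L$. Let $E_1$ count the segments $(K_0,K_L)$ arising in this way. They have size at least $L$.
\item $r<L$ and $K_r$ has no large child. Let $E_2$ count these branches $K_0$.
\item $r<L$ and $K_r$ has at least two large children. Let $E_3$ count the segments $(K_0,K_r)$, with a term 1 for $r=0$.
\end{enumerate}
These objects are built in at most $L$ steps, each bounded by (\ref{eq:step}) with $f=P$. So $E_1,E_2,E_3$ are entire functions. At $R$ we have $E_1,E_2\le\delta$, $E_3\le M+1$ and $P\le M$. By continuity, there is $z\in(R,2R)$ at which $E_1,E_2\le2\delta$, $E_3\le M+2$ and $P\le M+1$. Evaluating at this $z$, the three cases give
$$
Q_n\le 2\delta\,Q_{n-1}+2\delta+(M+2)\,\pi(2R)\,e^{q(M+1)}\big(e^{qQ_{n-1}}-1-qQ_{n-1}\big).
$$
If $Q_{n-1}\le4\delta$, the right-hand side is at most $2\delta+O(\delta^2)$, with an implied constant independent of $L$. For $L$ large this is at most $4\delta$. Since $Q_{L-1}=0$, induction gives $Q_n(z)\le4\delta$ for all $n$. Now (\ref{eq:step}) yields $B(z)\le\pi(z)e^{q(M+1+4\delta)}<\infty$, a contradiction.
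\end{proof}

\noindent{\it Remark.}
By \cite{DFKKR}, it follows that each of these classes has asymptotically $c\,n^{-5/2}\gamma^n n!$ graphs on $[n]$, for some constants $c,\gamma>0$. This applies to the graphs of tree-width at most $t$, for every $t\ge1$.

\medskip
We turn to the classes that exclude a fan.

\begin{lem}\label{lem:type}
If $\G$ excludes a fan, then its type exists. Every pair $(j,d)$ is the type of some such class. For $\ell\ge5$, the type of $\ex(C_\ell)$ is $(\lceil\ell/2\rceil-2,\,1)$.
\end{lem}

\begin{proof}
Richness is preserved when $d$ or $m$ decreases, and by induction a tree is $(j+1,1,m)$-rich if and only if it is $(j,m,m)$-rich. So $(j+1,1)$ is attained if and only if $(j,d)$ is attained for all $d$. In particular, the attained pairs form an initial segment of the lexicographic order, and it contains $(0,1)$.

In a $(j,1,2)$-rich tree, every vertex $u$ is the start of a path with $j+1$ vertices: walk to a $(j-1,1,2)$-rich subtree avoiding $u$, and use induction. So if a fan is excluded, there is a largest $j$ such that $(j,1)$ is attained. By the previous paragraph there is then a largest $d$ such that $(j,d)$ is attained.

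Let $\T_{0,d}$ consist of the trees with at most $d$ vertices. Let $\T_{j,d}$ consist of the trees having a vertex whose deletion leaves only components in $\T_{j-1,d}$. By induction, $\T_{j,d}$ contains every tree that is a minor of one of its members, contains $(j,d,m)$-rich trees for all $m$, and contains no $(j,d+1,2)$-rich tree.

Consider the class of graphs whose blocks are minors of cones over trees in $\T_{j,d}$. It is minor-closed, and its excluded minors are 2-connected and finite in number \cite{RS20}. Suppose that $U$ is a tree and $U^+$ is a minor of $T^+$, with $T\in\T_{j,d}$. If the added vertex of $T^+$ does not lie in the branch set of a vertex of $U$, then $U$ is a minor of $T$. If it lies in the branch set of $u\in U$, then $U^+-u$ is a forest, so $U$ is a star. Stars belong to $\T_{j,d}$ when $j\ge1$, and for $j=0$ the tree $U$ has at most $d$ vertices. In all cases $U\in\T_{j,d}$. Hence the class excludes a fan and has type $(j,d)$.

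Finally, let $j=\lceil\ell/2\rceil-2\ge1$, so that $2j+1\le\ell-2\le2j+2$. We have $T^+\in\ex(C_\ell)$ if and only if all paths in $T$ have at most $\ell-2$ vertices. Complete $m$-ary trees of height $j$ satisfy this, so $(j,1)$ is attained. Conversely, deleting the one or two central vertices of such a tree $T$ leaves rooted trees of height at most $j-1$, and these belong to $\T_{j-1,1}$. So $T$ is not $(j,2,3)$-rich.
\end{proof}

Let $v$ be a vertex of a graph $G$. A connected set $K\subseteq V(G)\setminus\{v\}$ is \emph{$(0,d,m)$-rich for $v$} if it contains at least $d$ neighbours of $v$. It is \emph{$(j,d,m)$-rich for $v$} if it contains $m$ disjoint connected sets that are $(j-1,d,m)$-rich for $v$.

\begin{lem}\label{lem:contract}
Let $K$ be $(j,d,m)$-rich for $v$, and let $1\le m_1,\dots,m_j\le m$. Then $G$ has a minor $T^+$, where $T$ is a tree that can be partitioned into $m_1$ subtrees, each of these into $m_2$ subtrees, and so on, the last subtrees having exactly $d$ vertices each.
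\end{lem}

\begin{proof}
Choose $m_1$ disjoint rich sets in $K$, then $m_2$ in each of them, and so on. Mark $d$ neighbours of $v$ in each innermost set. Process the sets from the innermost ones out to $K$. In each set, contract the unmarked vertices into marked ones along edges of the set, and choose a spanning tree extending the trees already chosen. The last tree is $T$, and $v$ is adjacent to all its vertices.
\end{proof}

\section{Lower bounds}\label{sec:lower}

The first part of the next theorem refines the nested construction of \cite{GMN}. The second part is a weighted version of the pumping argument for context-free languages.

\begin{thm}\label{th:lower}
Suppose that some $H_i$ is planar, and let $t\to\infty$.
\begin{enumerate}
\item If $(j,d)$ is attained, then
$$
-\log\PP(D\ge t)\le \frac td\log^{(j+1)}t+O(t).
$$
\item If $w_0<\infty$, then
$$
-\log\PP(D\ge t)\le (1+o(1))\,t\log w_0 .
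$$
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{1.} Let $m_i=\lceil\log^{(i)}t\rceil$ for $1\le i\le j$, and let $m_0=\lceil t/(dm_1\cdots m_j)\rceil$. Then $t'=dm_0\cdots m_j$ satisfies $t\le t'\le t+O(\log^2t)$. Lemma~\ref{lem:contract} gives a tree $T$ with parameters $m_1,\dots,m_j$ and with $T^+\in\G$. Let $F$ be the union of $m_0$ disjoint copies of $T$. The cone over $F$ is a bouquet whose size and root degree both equal $t'$.

Each labelling of $F$ induces a nested partition of $[t']$: into $m_0$ equal parts, each of them into $m_1$ equal parts, and so on, down to parts of size $d$. All such nested partitions arise, and their number is
$$
\frac{t'!}{(d!)^{t'/d}\prod_{i=0}^j (m_i!)^{m_0\cdots m_{i-1}}}.
$$
A given labelled forest yields at most $(j+1)^{t'}$ of them. Indeed, the parts are connected, so it suffices to specify for each edge the last level at which its ends are in the same part. Each labelled copy of $F^+$ has probability $y^{t'}/(t'!\,\phi(y))$. Therefore
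$$
-\log\PP(D\ge t)\le \sum_{i=0}^j m_0\cdots m_i\log m_i+O(t).
$$
For $i<j$ we have $m_0\cdots m_i\le t'/m_{i+1}$ and $\log m_i\le m_{i+1}+1$, so the $i$-th term is $O(t)$. The last term is $(t'/d)\log m_j\le (t/d)\log^{(j+1)}t+O(t)$.

\medskip
\textbf{2.} Fix $w'>w>w_0$. We decompose each rooted block $(G,v)$ starting from a clique that contains $v$, so that $v$ lies in no branch. Call a branch $K$ \emph{live} if $v\in N(K)$, and in this case put $v$ first in its boundary. Every branch containing a live branch is live. A piece or segment of size $m$, with $h$ edges at its first boundary vertex, has \emph{weight} $y^mw^h/m!$.

Two pieces with boundaries of the same length are \emph{equivalent} if, whenever they are glued to the same graph along the same list, either both results are blocks of $\G$ or neither is. Being a block of $\G$ is expressible in monadic second-order logic. By Courcelle's recognizability theorem \cite{courcelle}, the pieces with at most $s$ boundary vertices therefore fall into finitely many equivalence classes. A segment $(K,K')$ is \emph{repeatable of class $\sigma$} if $K$ and $K'$ are live and both belong to the class $\sigma$. Gluing any piece of class $\sigma$ into such a segment gives again a piece of class $\sigma$.

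\textit{Step 1: the repeatable segments have infinite total weight.}
Suppose that their total weight $W$ is finite. Let $W_i$ be the total weight of the live branches $K$ that occur with at most $i$ classes among $K$ and its live descendants; thus $W_0=0$. Given such a $K$, let $K'$ be a minimal live descendant equivalent to $K$, possibly $K$ itself. The live children of $K'$ are counted by $W_{i-1}$. The other children contribute no edge at $v$, and by Lemma~\ref{lem:finite} their generating function at $y$ is at most a constant $M$. As in (\ref{eq:step}),
$$
W_i\le(1+W)\,\pi(y)\,w^s\,e^{q(M+W_{i-1})}.
$$
So all the $W_i$ are finite. If $i$ is the number of classes, then $\beta(w)\le\pi(y)w^se^{q(M+W_i)}<\infty$, which contradicts $w>w_0$.

\textit{Step 2: choosing the segments.}
Take $\kappa>0$ with $yw^{1/\kappa}<R$. By Lemma~\ref{lem:finite}, the segments with $m>\kappa h$ have finite total weight. So the repeatable segments with $m\le\kappa h$ have infinite total weight. For each $h$ there are $O(h)$ pairs $(m,\sigma)$ with $m\le\kappa h$, each contributing a finite weight. Hence, for arbitrarily large $h$, some pair contributes at least $h^{-3}$. Since $w'>w$, we can fix $h$, $m$ and $\sigma$ so that the number $\nu$ of repeatable segments on $[m]$, of class $\sigma$ and with $h$ edges at $v$, satisfies
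\begin{equation}\label{eq:nu}
\nu\,\frac{y^m}{m!}\ge s!\,(m+1)^s\,(w')^{-h}.
\end{equation}

\textit{Step 3: double counting.}
Fix a rooted block $G_0$, of size $g$, with a live branch $K_0$ of class $\sigma$. Take $r$ of the segments just chosen. Let $K_i$ be obtained by gluing $K_{i-1}$ into the $i$-th segment, and replace $K_0$ by $K_r$ in $G_0$. By induction, each $K_i$ has class $\sigma$, its inner vertices form a connected set, and its neighbourhood is its whole boundary. The result is a rooted block of $\G$, of size $n=g+rm$, whose root has degree at least $rh$. Including the labelling, the number of constructions is $n!\,(\nu/m!)^r$.

We now bound the number of constructions that give the same labelled block. There are at most $n^g$ choices for the labels of $G_0$, and they determine $K_0$. Given $K_{i-1}$, the set $K_i$ is a connected superset with $m$ more vertices and with exactly $l=|N(K_0)|\le s$ neighbours. There are at most $\binom{m+l}{l}\le(m+1)^s$ such sets, by an argument of Fomin and Villanger \cite{FV}: repeatedly take the undecided neighbour of the current set with the smallest label, and record whether it belongs to $K_i$. The record has $m$ positive and $l$ negative answers, and it determines $K_i$. There are at most $s!$ orderings of $N(K_i)$. These sets and orderings determine the segments.

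So each block is produced at most $n^g(s!\,(m+1)^s)^r$ times. By (\ref{eq:nu}),
$$
\PP(D\ge rh)\ge\frac{y^g}{\phi(y)\,n^g}\,(w')^{-rh}.
$$
Taking $r=\lceil t/h\rceil$ gives $-\log\PP(D\ge t)\le t\log w'+O(\log t)$. Since $w'>w_0$ was arbitrary, the claim follows.
\end{proof}

We now drop the assumption that some $H_i$ is planar. The graphs whose blocks are apex form a minor-closed class, whose excluded minors are 2-connected and finite in number \cite{RS20}. Apex vertices inside blocks were used in \cite{GW} to make a class subcritical. Here the class fails to be subcritical, and the apex vertex of a giant block has linear degree. The mechanism is the condensation phenomenon for random trees; see \cite{janson}.

\begin{thm}\label{th:linear}
In the class of graphs whose blocks are apex, there is $\epsilon>0$ such that $\D_n\ge\epsilon n$ w.h.p.
\end{thm}

\begin{proof}
Let $C_P(x)=\sum p_nx^n$ and $B_P(x)$ count connected planar graphs and planar blocks. Let $f(x)=xC_P'(x)$, so that $f=x\exp(B_P'(f))$. Gim\'enez and Noy \cite{GN} proved that $p_n\sim c\,n^{-7/2}\rho^{-n}$ for constants $c,\rho>0$, that $R_P=f(\rho)\approx0.038$, and that $R_PB_P''(R_P)\approx0.040$. (The last quantity is $2B_4/R$ in their notation; see their Claim~1.) Consequently
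\begin{equation}\label{eq:planar}
\sum_n n(n+1)\,p_n\rho^n=\rho f'(\rho)+f(\rho)=\frac{R_P}{1-R_PB_P''(R_P)}+R_P<\frac1{10}.
\end{equation}

Let $A(u,w)$ count the rooted blocks $(G,v)$ with $G-v$ planar, where $u$ marks the size and $w$ the degree of $v$, and put $A(u)=A(u,1)$. Join a new vertex $v$ to a nonempty set of vertices of a connected planar graph. Then $v$ lies in a unique block, and rooted connected planar graphs hang from the other vertices of that block. This decomposition is a bijection, so
\begin{equation}\label{eq:apex}
A(f(x),w)=C_P((1+w)x)-C_P(x).
\end{equation}
We use the model of Section~\ref{sec:root} with $y=f(\rho/2)$.

\textit{Step 1: moments.}
Let $\alpha_m=y^m[u^m]A(u)$ and $\lambda_m=y^m[u^m]B'(u)$. Every block of $\G$ has an apex vertex, so $\lambda_m\le(m+1)\alpha_m$. The series $f(x)^m$ has nonnegative coefficients and no term of degree less than $m$. Hence (\ref{eq:apex}) gives $\sum_m g(m)\alpha_m\le\sum_n g(n)p_n\rho^n$ for every increasing function $g\ge0$. It follows that $\phi(y)<\infty$ and, using (\ref{eq:planar}), that
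$$
\mu=\EE\,\xi=\sum_m m\lambda_m<\frac1{10},\qquad \sum_m m^{5/4}\lambda_m<\infty .
$$

Choose $\delta>0$ such that $2^{-\delta}f(2\rho/3)>y$. Call a block with $m+1$ vertices \emph{thin} if its maximum degree is at most $\delta m$. By (\ref{eq:apex}), $A(f(2\rho/3),1/2)$ is finite. So the generating function of thin blocks has radius of convergence at least $2^{-\delta}f(2\rho/3)$, which is larger than $y$.

\textit{Step 2: a lower bound for $\PP(S_n=n-1)$.}
Put $x_0=y/\phi(y)$. By Lemma~\ref{lem:lagrange},
\begin{equation}\label{eq:progeny}
x_0^n\,[x^n]\Cr(x)=y\,\PP(S_n=n-1)/n .
\end{equation}
By the Otter--Dwass formula, $\PP(S_n=n-1)/n$ is the probability that a Galton--Watson tree with offspring distribution $\xi$ has $n$ vertices. Since $\mu<1$, the size of this tree has finite mean. Thus $\Cr(x_0)=y$, and the derivative of $\Cr$ at $x_0$ is finite. Define
$$
U(x)=x\exp\big(B'(\Cr)-B_P'(\Cr)\big)=\Cr\exp\big(-B_P'(\Cr)\big).
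$$
Planar blocks belong to $\G$, so the coefficients of $U$ are nonnegative and at most those of $\Cr$. Moreover $f(U)=\Cr$ and $U(x_0)=\rho/2$. So $2U(x_0z)/\rho$ is the probability generating function of a positive integer variable $Z$ with finite mean and with $\PP(Z=1)>0$.

Coefficient by coefficient, $\Cr\ge xA(\Cr)=x\,(C_P(2U)-C_P(U))$. If $Z_1,Z_2,\dots$ are independent copies of $Z$, this gives
$$
x_0^{n-1}[x^n]\Cr(x)\ge\sum_{m=1}^{n-1}(1-2^{-m})\,p_m\rho^m\;\PP(Z_1+\dots+Z_m=n-1).
$$
By the renewal theorem, the probabilities on the right add up to $1/\EE Z+o(1)$. So the sum is at least a positive constant times $n^{-7/2}$. By (\ref{eq:progeny}), there is $c'>0$ such that $\PP(S_n=n-1)\ge c'n^{-5/2}$ for large $n$.

\textit{Step 3: small degrees are unlikely.}
Let $\epsilon=\delta/24$ and $\theta=3\log n/n$. Let $\A$ be the family of bouquets whose blocks all have maximum degree at most $\epsilon n$, and let $\lambda_m'$ be the contribution of such blocks to $\lambda_m$. Such a block is either thin or has $m\le n/24$, and in the second case $e^{\theta m}\le n^{1/8}$. Since $e^x-1\le x+x^{5/4}e^x$ for $x\ge0$, Step 1 gives
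$$
\sum_m\lambda_m'(e^{\theta m}-1)\le\theta\mu+O\big(\theta^{5/4}n^{1/8}\big)=\theta\,(\mu+o(1)).
$$
We have $\EE[e^{\theta\xi};\,Y\in\A]=\exp\big(\sum_m\lambda_m'e^{\theta m}-\sum_m\lambda_m\big)$ and $\lambda_m'\le\lambda_m$. Hence
$$
\PP(Y_1,\dots,Y_n\in\A,\ S_n=n-1)\le e^{-\theta(n-1)}\,\EE[e^{\theta\xi};\,Y\in\A]^n\le n^{-3(1-\mu)+o(1)}=o(n^{-5/2}).
$$
By Step 2 and Lemma~\ref{lem:lagrange}, w.h.p.\ some bouquet is not in $\A$, and then $\D_n>\epsilon n$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

We need a bound for pieces that are not necessarily branches. Let $G\in\G$ be a block and $K$ a nonempty set of vertices. Any list of vertices outside $K$ that contains $N(K)$ makes $K$ into a piece.

\begin{lem}\label{lem:tutte}
For $l\ge1$, the generating function of the pieces obtained in this way with $l$ boundary vertices is at most the derivative $B^{(l)}(z)$, coefficient by coefficient.
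\end{lem}

\begin{proof}
By a theorem of Tutte \cite[Theorem 4.3.1]{oxley}, if $e$ is an edge of a 2-connected graph, then deleting $e$ or contracting $e$ gives a block. Let $u$ be a vertex that is neither in $K$ nor in the list. Delete edges at $u$, keeping the graph 2-connected, until one of them can be contracted; this must happen before the degree of $u$ drops below 2. Then merge $u$ into the other end of that edge. Since $u$ has no neighbour in $K$, the piece is unchanged. Repeating this, we obtain a block of $\G$ whose vertices are $K$ and the list. This block determines the piece.
\end{proof}

The next proof removes a bounded number of vertices at a time until few neighbours of the root remain in each component. A related description of the graphs that exclude a fan is given in \cite{HLMR}.

\begin{lem}\label{lem:upper}
If $\G$ excludes a fan and has type $(j,d)$, then
$$
-\log\PP(D\ge t)\ge\frac td\log^{(j+1)}t-O(t).
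$$
\end{lem}

\begin{proof}
Fans are planar, so Section~\ref{sec:blocks} applies. The pair $(j,d+1)$ is not attained. By Lemma~\ref{lem:contract}, there is $m$ such that no graph in $\G$ has a set that is $(j,d+1,m)$-rich for one of its vertices.

Let $w\ge1$, and define weights as in the proof of Theorem~\ref{th:lower}. For $0\le i\le j$, let $g_i(w)$ be the total weight of the pieces obtained from the following data: a rooted block $(G,v)$ of $\G$; a connected set $K\subseteq V(G)\setminus\{v\}$ that is not $(i,d+1,m)$-rich for $v$; and a list of at most $1+(j-i)sm$ vertices outside $K$ that starts with $v$ and contains $N(K)$. Taking $K=V(G)\setminus\{v\}$ shows that $\beta(w)\le g_j(w)$.

For $i=0$, there are at most $d$ edges between $v$ and $K$. Since $y<R$, Lemma~\ref{lem:tutte} gives $g_0(w)=O(w^d)$.

Now let $i\ge1$. We use the following property of graphs of tree-width less than $s$ \cite{RS5}: a family of connected sets either has $m$ disjoint members, or is met by a set of at most $sm$ vertices. It provides $X\subseteq K$, with $|X|\le sm$, such that no component of $G[K\setminus X]$ is $(i-1,d+1,m)$-rich for $v$. Append $X$ to the list, in the order of the labels. Each component then becomes a piece counted by $g_{i-1}$. The original piece is determined by the graph on the extended list and by the unordered set of these components. Hence
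$$
g_i(w)=O\big(w^{sm}\,e^{g_{i-1}(w)}\big).
$$

By induction there is a constant $c$ such that $\beta(w)\le\exp^{(j)}(cw^d)$ for all $w\ge1$, where $\exp^{(j)}$ is the $j$-th iterate of the exponential. For large $t$, choose $w\ge1$ with $cw^d=\log^{(j)}t$, so that $\beta(w)\le t$. By (\ref{eq:pgf}) and Markov's inequality,
$$
\log\PP(D\ge t)\le t-t\log w=-\frac td\log^{(j+1)}t+O(t).\qedhere
$$
\end{proof}

The two sets of bounds match, and we obtain the main result.

\begin{thm}\label{th:main}
Let $\G=\ex(H_1,\dots,H_k)$, where the $H_i$ are 2-connected and at least one of them is planar.
\begin{enumerate}
\item If some $H_i$ is a minor of a fan and $\G$ has type $(j,d)$, then
$$
\frac{\D_n}{\log n/\log^{(j+2)}n}\to d\qquad\hbox{in probability}.
$$
In particular, in $\ex(C_\ell)$ with $\ell\ge5$ we have $\D_n=(1+o(1))\log n/\log^{(\lceil\ell/2\rceil)}n$ w.h.p.
\item Otherwise $1<w_0<\infty$, and
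$$
\frac{\D_n}{\log n}\to\frac1{\log w_0}\qquad\hbox{in probability}.
$$
\end{enumerate}
\end{thm}

\begin{proof}
The class is subcritical by Theorem~\ref{th:sub}, so Lemma~\ref{lem:transfer} applies.

\textbf{1.} By Theorem~\ref{th:lower} and Lemma~\ref{lem:upper}, $-\log\PP(D\ge t)\sim(t/d)\log^{(j+1)}t$. For fixed $a>0$ and $t=\lceil a\,d\log n/\log^{(j+2)}n\rceil$, this gives $\PP(D\ge t)=n^{-a+o(1)}$. By Lemma~\ref{lem:transfer}, w.h.p.\ $\D_n<t$ if $a>1$ and $\D_n\ge t$ if $a<1$. The statement on cycles follows from Lemma~\ref{lem:type}.

\textbf{2.} The class contains all fans, and there are $m!/2$ paths on $[m]$ for $m\ge2$. Hence $\beta(w)\ge\frac12\sum_{m\ge2}(yw)^m$, and $w_0\le1/y$. We saw in Section~\ref{sec:root} that $w_0>1$. For $1<w<w_0$, Markov's inequality and (\ref{eq:pgf}) give $\PP(D\ge t)=O(w^{-t})$. Together with Theorem~\ref{th:lower}, this shows that $-\log\PP(D\ge t)\sim t\log w_0$. We conclude as in the first part.
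\end{proof}

\section{Conclusion and open problems}

Theorem~\ref{th:main} covers all addable minor-closed classes of bounded tree-width. The remaining ones contain all planar graphs, and for them our results do not give a classification.

\begin{enumerate}
\item Is $\D_n=O(\log n)$ w.h.p.\ whenever some $H_i$ is an apex graph? We have proved this only when some $H_i$ is planar. A positive answer would be best possible, since the class in Theorem~\ref{th:linear} excludes every 2-connected graph that is not apex.

\item Is there a single 2-connected graph $H$ such that $\D_n$ is linear in $\ex(H)$? Our example is a subclass of $\ex(K_6)$, but this does not determine the behaviour of $\ex(K_6)$ itself.

\item Can an addable minor-closed class have $\D_n$ of an order strictly between $\log n$ and $n$? The natural place to look is a class with $RB''(R)=1$, and we do not know whether one exists.

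\item Determine the constant $1/\log w_0$ for the graphs of tree-width at most $t$, when $t\ge3$.
\end{enumerate}

\end{document}
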